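\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dd}{\delta}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\pr}[1]{\mathbb{P}^{#1}}

\begin{document}
\begin{center}
{\bf\large The theorems of Riemann and Clifford for balanced line bundles.}

\smallskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent {\it Abstract.} A short proof is given of Caporaso's theorem on balanced line bundles of degree $d$ on a semistable curve $X$ of genus $g$. It covers Riemann's theorem and all three cases of Clifford's theorem: two components; $d\in\{0,2g-2\}$; and $d\leq 4$ on a stable curve without separating nodes. The last case is deduced from the bound $h^0(X,L)\leq d-1$, which is valid and sharp for every $d\geq 3$.

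\tableofcontents

\section{Introduction and preliminaries}

On a reducible curve the degree of a line bundle gives no upper bound for the number of its sections, because degree can be moved from one component to another. A natural remedy is to consider only balanced line bundles (see \ref{bal}), which are the ones appearing in the compactified Picard scheme of \cite{C94}.

For a balanced line bundle $L$ of degree $d$ on a semistable curve $X$ of genus $g\geq 2$, the main theorem of Caporaso's paper \cite{C} says the following. Riemann's formula $h^0(L)=d-g+1$ holds if $d\geq 2g-1$. Clifford's inequality $h^0(L)\leq d/2+1$ holds if $X$ has two components and $0\leq d\leq 2g$; if $d=0$ or $d=2g-2$; and if $X$ is stable without separating nodes and $0\leq d\leq 4$. The proof in \cite{C} glues sections one node at a time. It then proceeds by induction on the number of components and by a case analysis of multidegrees and dual graphs. Here we prove the whole theorem without these steps. We use only Riemann--Roch, Serre duality, and Clifford's inequality on an irreducible curve.

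Other forms of Clifford's theorem for reducible curves are due to Franciosi and Tenni \cite{FT} and to Christ \cite{Ch}. In particular, Christ proves the inequality when $X$ has no separating nodes and the multidegree of $L$ lies between those of $\OO_X$ and $\omega_X$. A balanced multidegree need not lie in this range, and we do not use these results. Nor do we use \cite[Prop.~3.1.1]{C}, which, as observed in \cite{Ch}, can fail in the presence of separating nodes.

Our starting point is the subcurve on which the sections of $L$ are supported (Lemma~\ref{supp}). It gives Riemann's theorem (Theorem~\ref{riemann}) and the degrees $0$ and $2g-2$ (Theorem~\ref{ext}) at once. This part of the argument is not new. It is the duality method of Catanese, Franciosi, Hulek and Reid (\cite[Thm.~1.1, Lemma~2.4]{CFHR}; see also \cite{CF} and \cite[Sec.~2]{FT}), and in degree at most $0$ it appears in \cite[Lemma~4.1.4]{C}.

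The simplification lies in the two remaining cases, which account for most of the work in \cite{C}. For two components (Theorem~\ref{two}) we apply one restriction sequence, and the theorem reduces to the inequality $|t-s|+|t+s-1|\leq 1$ on the unit square. In low degree (Theorem~\ref{low}) we prove a bound valid for all $d$. If $L$ has negative degree on some component, we sum the balancing inequality over the support. This streamlines an argument carried out in \cite{C} for each $d\leq 4$ separately. Otherwise, a failure of the bound would force too many canonical forms to vanish on one component. This observation replaces the classification of multidegrees and configurations of lines in \cite[4.2.4--4.2.7]{C}.

Two addenda recover the variants of these theorems given in \cite{C} under other hypotheses, and two examples show sharpness. We do not revisit the applications in \cite[Sec.~5]{C}, or the auxiliary estimate \cite[3.2.2]{C} that serves them. References to \cite{C} follow the numbering of the arXiv version.

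\begin{nota}{\it Conventions.}
The ground field is algebraically closed, of any characteristic. $X$ is a connected, reduced, projective nodal curve of arithmetic genus $g\geq 2$. A component is an irreducible component, and a subcurve is a nonempty union of components. For a subcurve $Z$, of arithmetic genus $g_Z$, we set
$$
Z^c=\overline{X\smallsetminus Z},\quad G_Z=Z\cap Z^c,\quad \dd_Z=\#G_Z,\quad w_Z=\deg_Z\omega_X=2g_Z-2+\dd_Z,
$$
and $w=2g-2$. We view $G_Z$ as a reduced Cartier divisor on $Z$. Note that $\dd_Z=0$ only for $Z=X$, and that $\dd_Z\geq 2$ for all $Z\neq X$ exactly when $X$ has no separating nodes. The curve $X$ is {\it semistable} (resp.\ {\it stable}) if $w_C\geq 0$ (resp.\ $w_C>0$) for every component $C$. The components with $w_C=0$, that is with $C\cong\pr{1}$ and $\dd_C=2$, are called {\it exceptional}.

For $L\in \Pic X$ we write $d=\deg L$, $L_Z=L|_Z$ and $d_Z=\deg L_Z$. We call $L$ {\it nef} if $d_C\geq 0$ for every component $C$. The letter $M$ always denotes the residual bundle $\omega_X\otimes L^{-1}$, so that Riemann--Roch reads
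\begin{equation}\label{RR}
h^0(L)=d-g+1+h^0(M).
\end{equation}
\end{nota}

\subsection{The support of a linear series}
The sections of $L$ that vanish on $Z^c$ are the sections of $L_Z$ that vanish on $G_Z$, extended by zero. In other words, there is an exact sequence
\begin{equation}\label{res}
0\la H^0(Z,L_Z(-G_Z))\la H^0(X,L)\la H^0(Z^c,L_{Z^c}).
\end{equation}
For $L=\omega_X$ the first term is $H^0(Z,\omega_Z)$, by adjunction.

If $h^0(L)\neq 0$, the {\it support} of $|L|$ is the union of the components on which some global section of $L$ is not identically zero.

\begin{lemma}\label{supp}
Let $L\in\Pic X$ with $h^0(L)\neq 0$. Let $Y$ be the support of $|L|$ and $Y_1,\ldots,Y_c$ its connected components. Then $d_{Y_j}\geq \dd_{Y_j}$ for every $j$, and
$$
h^0(L)\leq \sum_{j=1}^c(d_{Y_j}-\dd_{Y_j}+1).
$$
If $Y=X$ and $d=0$, then $L\cong\OO_X$.
\end{lemma}
\begin{proof}
By (\ref{res}) we have $H^0(X,L)=\bigoplus_j H^0(Y_j,L_{Y_j}(-G_{Y_j}))$. A general section of $L$ vanishes identically on no component of $Y$. Hence $L_{Y_j}(-G_{Y_j})\cong \OO_{Y_j}(D_j)$ for an effective Cartier divisor $D_j$, of degree $d_{Y_j}-\dd_{Y_j}$. As $Y_j$ is connected and $\OO_{Y_j}(D_j)/\OO_{Y_j}$ has length $\deg D_j$, we get $h^0(\OO_{Y_j}(D_j))\leq \deg D_j+1$. If $Y=X$ and $d=0$, then $D_1=0$.
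\end{proof}

\subsection{Irreducible curves}

\begin{fact}\label{cliff}
Let $C$ be an irreducible nodal curve and $N\in\Pic^nC$, with $0\leq n\leq 2g_C-2$. Then $h^0(N)\leq n/2+1$ (see \cite[Appendix, Thm.~A]{EKS}).
\end{fact}

We shall use this in a form that holds in every degree.

\begin{lemma}\label{irr}
Let $C$ be an irreducible nodal curve and $N\in \Pic^nC$. For every real number $a\in[-2,2g_C]$ we have
$$
2h^0(N)\leq n+2+|n-a|.
$$
\end{lemma}
\begin{proof}
If $n<0$, the left side is $0$ and the right side is at least $a+2\geq 0$. If $n>2g_C-2$, the left side equals $n+2+(n-2g_C)$ by Riemann--Roch, and $n-2g_C\leq n-a$. In the remaining range use Fact~\ref{cliff}.
\end{proof}

\section{Riemann's theorem}

In this section we apply Lemma~\ref{supp} in degree at most $0$, and obtain Riemann's theorem by duality.

\subsection{Balanced line bundles}
\begin{nota}\label{bal}
Let $X$ be semistable. A line bundle $L$ is {\it semibalanced} if
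\begin{equation}\label{BI}
\Bigl|\,d_Z-d\,\frac{w_Z}{w}\Bigr|\leq \frac{\dd_Z}{2}
\end{equation}
for every subcurve $Z$. (It suffices to check connected subcurves, since $d_Z$, $w_Z$ and $\dd_Z$ are additive on disjoint unions.) It is {\it balanced} if, in addition, it has degree $1$ on every exceptional component.

Replacing $L$ by $M$, or $Z$ by $Z^c$, only changes the sign of $d_Z-dw_Z/w$. In particular, if $L$ is semibalanced then so is $M$.

If $L$ is semibalanced and $h^0(L)\neq 0$, then in the notation of Lemma~\ref{supp} we have
\begin{equation}\label{key}
0\leq d_{Y_j}-\dd_{Y_j}\leq d\,\frac{w_{Y_j}}{w}-\frac{\dd_{Y_j}}{2}\qquad (j=1,\ldots,c).
\end{equation}
\end{nota}

\begin{lemma}\label{neg}
Let $X$ be semistable and $L$ semibalanced of degree $d\leq 0$. If $h^0(L)\neq 0$, then $L\cong \OO_X$.
\end{lemma}
\begin{proof}
Inequality (\ref{key}) forces $\dd_{Y_1}=0$, so $Y=X$, and then it forces $d=0$. Apply the last assertion of Lemma~\ref{supp}.
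\end{proof}

\subsection{Line bundles of large degree}
The following statement contains \cite[Thm.~2.2.1]{C}, where (iii) is proved for $d\geq 5(g-1)$. For the wider range given here, see also the appendix of \cite{BFMV}.

\begin{thm}\label{riemann}
Let $X$ be semistable and $L$ balanced of degree $d$.
\begin{enumerate}[(i)]
\item If $d\geq 2g-1$, then $h^0(L)=d-g+1$.
\item If $d\geq 2g$ and $X$ has no separating nodes, then $L$ is globally generated.
\item If $d\geq 3g-2$, then $L$ is globally generated.
\end{enumerate}
\end{thm}
\begin{proof}
If $d\geq 2g-1$, then $M$ is semibalanced of negative degree. So $h^0(M)=0$ by Lemma~\ref{neg}, and (i) follows from (\ref{RR}).

In both (ii) and (iii) we have $d\geq 2g=w+2$. Suppose that $x\in X$ is a base point of $L$, with ideal sheaf $\II_x$. Then $H^1(\II_x\otimes L)\neq 0$, so Serre duality gives a nonzero map $\varphi:\II_x\to M$. Let $Z$ be the union of the components on which $\varphi$ is generically nonzero. The image of $\varphi$ is a subsheaf of finite colength of $M_Z(-G_Z)$. A local section of $\II_x$ is killed by $\varphi$ exactly when it vanishes on $Z$, so the image is isomorphic to $\II_x\OO_Z$, which has colength at most $1$ in $\OO_Z$. Comparing Euler characteristics and using (\ref{BI}), we get
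$$
-1\leq \deg M_Z(-G_Z)=w_Z-d_Z-\dd_Z\leq -(d-w)\frac{w_Z}{w}-\frac{\dd_Z}{2}.
$$
As $d-w\geq 2$, this excludes $Z=X$. If $\dd_Z\geq 2$, it forces $\dd_Z=2$, $w_Z=0$ and $d_Z=-1$. This is impossible, because $L$ has degree $1$ on exceptional components. Hence $\dd_Z=1$ and $X$ has a separating node, which proves (ii). Moreover $w_Z$ is odd, so $w_Z\geq 1$, and the inequality gives $d-w\leq w/2$. Thus $d\leq 3g-3$, which proves (iii).
\end{proof}

\section{Clifford's theorem for two components and in extremal degree}

We first treat curves with two components, in all degrees, and then arbitrary semistable curves in degrees $0$ and $2g-2$.

\subsection{Curves with two components}
The next statement is \cite[Thm.~3.2.1]{C}.

\begin{thm}\label{two}
Let $X=C_1\cup C_2$ be semistable with two components, and let $L$ be balanced with $0\leq d\leq 2g$. Then $h^0(L)\leq d/2+1$.
\end{thm}
\begin{proof}
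If $d\geq 2g-1$, then $h^0(L)=d-g+1\leq d/2+1$ by Theorem~\ref{riemann}. So assume $t:=d/w\in[0,1]$. Write $\dd=\dd_{C_1}=\dd_{C_2}$, and abbreviate $d_{C_i},g_{C_i},w_{C_i}$ to $d_i,g_i,w_i$. For either numbering of the components, (\ref{res}) gives
\begin{equation}\label{sum}
h^0(L)\leq h^0(L_{C_1})+h^0(L_{C_2}(-G_{C_2})).
\end{equation}
The two bundles on the right have degrees $n_1=d_1$ and $n_2=d_2-\dd$.

Suppose $\dd\geq 2$. By (\ref{BI}) we can number the components so that
$$
d_1=tw_1-s\dd,\qquad d_2=tw_2+s\dd,\qquad 0\leq s\leq 1/2.
$$
Set $a_1=2tg_1-2s$ and $a_2=2tg_2-2(1-s)$, so that $a_i\in[-2,2g_i]$. Since $w_i=2g_i+\dd-2$, we have
$$
n_1-a_1=(t-s)(\dd-2),\qquad n_2-a_2=(t+s-1)(\dd-2).
$$
Now $|t-s|+|t+s-1|=\max\{|2t-1|,|2s-1|\}\leq 1$. Therefore (\ref{sum}) and Lemma~\ref{irr} give
$$
2h^0(L)\leq (d-\dd)+4+(\dd-2)=d+2.
$$

Suppose $\dd=1$. As $d_i$ is an integer, (\ref{BI}) gives $0\leq d_i\leq w_i=2g_i-1$. We may therefore take $a=n_i$ in Lemma~\ref{irr}, and we obtain
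$$
h^0(L)\leq \lfloor d_1/2\rfloor+\lfloor (d_2-1)/2\rfloor+2.
$$
The right side is at most $d/2+1$ unless $d_1$ is even and $d_2$ is odd. In that case use the other numbering.
\end{proof}

\subsection{Degrees $0$ and $2g-2$}

\begin{thm}\label{ext}
Let $X$ be semistable and $L$ balanced. If $d=0$, then $h^0(L)\leq 1$, with equality only for $L\cong\OO_X$. If $d=2g-2$, then $h^0(L)\leq g$, with equality only for $L\cong \omega_X$.
\end{thm}
\begin{proof}
If $d=0$, apply Lemma~\ref{neg} to $L$. If $d=2g-2$, apply it to $M$ and use (\ref{RR}).
\end{proof}

In \cite[Thm.~3.3.1]{C} two other hypotheses on the multidegree are allowed. They too are covered by Lemma~\ref{supp}. The versions in degree $0$, \cite[Thm.~4.1.6]{C}, follow by exchanging $L$ and $M$.

\begin{add}
Let $L\in\Pic^{2g-2}X$, with $X$ not necessarily semistable.
\begin{enumerate}[(a)]
\item If $d_Z\geq 2g_Z-1$ for every subcurve $Z\neq X$, then $h^0(L)\leq g$, with equality only for $L\cong\omega_X$.
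\item If $d_C\leq 2g_C$ for every component $C$, then $h^0(L)\leq g$. If moreover $X$ has no separating nodes, equality holds only for $L\cong\omega_X$.
\end{enumerate}
\end{add}
\begin{proof}
As $h^0(L)=g-1+h^0(M)$, we may assume $h^0(M)\neq 0$. We apply Lemma~\ref{supp} to $M$, so that $Y$ is the support of $|M|$ and
$$
0\leq \deg M_{Y_j}-\dd_{Y_j}=2g_{Y_j}-2-d_{Y_j}.
$$
In case (a) this forces $Y=X$, hence $M\cong \OO_X$.

In case (b), note that $\sum_jg_{Y_j}+\sum_{C\not\subset Y}g_C\leq g$, because $X$ is connected. Hence
$$
h^0(M)\leq \sum_j(2g_{Y_j}-d_{Y_j}-1)+\sum_{C\not\subset Y}(2g_C-d_C)\leq 2g-d-c\leq 1.
$$
Suppose that $X$ has no separating nodes and that $Y\neq X$. Then $\deg M_C\geq \dd_C-2\geq 0$ for every $C$, so $2\leq \dd_{Y_1}\leq \deg M_{Y_1}\leq \deg M=0$, which is absurd. So $Y=X$ and $M\cong\OO_X$.
\end{proof}

\section{Clifford's theorem in low degree}

\subsection{Curves without separating nodes}
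The following statement contains \cite[Thm.~4.2.8]{C}. It also accounts for the threshold found there, since $d-1\leq d/2+1$ exactly when $d\leq 4$.

\begin{thm}\label{low}
Let $X$ be semistable without separating nodes, and let $L$ be balanced of degree $d\geq 1$.
\begin{enumerate}[(i)]
\item We have $h^0(L)\leq d$, and if equality holds then $L$ is nef.
\item If $X$ is stable and $d\geq 3$, then $h^0(L)\leq d-1$.
\end{enumerate}
In particular $h^0(L)\leq d/2+1$ if $d\leq 2$, or if $X$ is stable and $d\leq 4$.
\end{thm}
\begin{proof}
The nef case is Lemma~\ref{nef} below. So assume that $d_C<0$ for some component $C$, and that $h^0(L)\neq 0$. Then $C$ is not exceptional, and it is not contained in the support $Y$ of $|L|$. Hence $w_Y<w$, and $\dd_{Y_j}\geq 2$ for all $j$. By Lemma~\ref{supp} and (\ref{key}),
$$
h^0(L)\leq\sum_j\Bigl(d\,\frac{w_{Y_j}}{w}-\frac{\dd_{Y_j}}{2}+1\Bigr)\leq d\,\frac{w_Y}{w}<d.
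$$
This proves (i) and (ii) for such an $L$.
\end{proof}

\begin{lemma}\label{nef}
Assume that $X$ has no separating nodes, and let $L$ be nef of degree $d\geq 1$. Then $h^0(L)\leq d$. If $X$ is stable and $d\geq 3$, then $h^0(L)\leq d-1$.
\end{lemma}
\begin{proof}
Subtracting a smooth point lying on a component of positive degree keeps $L$ nef and lowers $h^0$ by at most one. So it suffices to prove the first claim for $d=1$ and the second for $d=3$. We shall use the following observation.

\smallskip
\noindent $(*)$ {\it A nonzero section of a nef line bundle of degree $1$ vanishes identically on no component of $X$.}
\smallskip

Indeed, let $Z$ be the union of the components on which the section is not identically zero. The section vanishes on $G_Z$, so $\dd_Z$ is at most the degree on $Z$, which is at most $1$. Hence $Z=X$.

\smallskip
\noindent{\bf Degree 1.} If $X$ is irreducible, use Fact~\ref{cliff}. Otherwise some component $C$ has $d_C=0$, and $(*)$ gives $h^0(L)\leq h^0(L_C)\leq 1$.

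In particular $h^0(\OO_X(p))=1$ for every smooth point $p\in X$. By (\ref{RR}), this means that $h^0(\omega_X(-p))=g-1$.

\smallskip
\noindent{\bf Degree 3.} Suppose $h^0(L)\geq 3$, so that $h^0(M)\geq g-1$ by (\ref{RR}). Choose a smooth point $p$ such that $L(-p)$ is nef, and a component $C$ on which $L(-p)$ has positive degree. Let $q\neq p$ be any smooth point of $X$ lying on $C$. Then $L(-p-q)$ is nef of degree $1$ and has a nonzero section. By $(*)$, multiplication by this section embeds $H^0(M)$ in $H^0(\omega_X(-p-q))$. Thus
$$
h^0(\omega_X(-p-q))\geq g-1=h^0(\omega_X(-p)),
$$
and every section of $\omega_X(-p)$ vanishes at $q$. As $q$ is arbitrary, we have found $g-1$ independent sections of $\omega_X$ vanishing on $C$.

Let $Z_1,\ldots,Z_m$ be the connected components of $C^c$ (with $m=0$ if $C=X$). By (\ref{res}), the sections of $\omega_X$ vanishing on $C$ form the space $\bigoplus_i H^0(\omega_{Z_i})$. Since $\dd_{Z_i}\geq 2$ we have $2g_{Z_i}\leq w_{Z_i}$, and therefore
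$$
g-1\leq \sum_i g_{Z_i}\leq \frac12\sum_i w_{Z_i}=g-1-\frac{w_C}{2}.
$$
This contradicts the stability of $X$.
\end{proof}

The proof of the main theorem is now complete.

\subsection{Degree $1$ with separating nodes}
The case $d=2$ of \cite[Add.~4.2.9]{C} is part of Theorem~\ref{low}. For $d=1$, Clifford's inequality is stated there under a weaker hypothesis, which we now treat. A {\it separating line} is a component $C\cong\pr{1}$ that meets each connected component of $C^c$ in a single point.

\begin{add}
Let $X$ be semistable without separating lines, and let $L$ be balanced of degree $1$. Then $h^0(L)\leq 1$.
\end{add}
In this generality equality does not imply that $L$ is nef, as \cite[Ex.~4.3.2]{C} shows.
\begin{proof}
Suppose $h^0(L)\geq 2$ and let $Y$ be the support of $|L|$. We shall find a separating line.

If $Y\neq X$, then (\ref{key}) gives $d_{Y_j}=\dd_{Y_j}$ for all $j$, so $c\geq 2$ by Lemma~\ref{supp}. It also gives $\sum_j\dd_{Y_j}\leq 2w_Y/w\leq 2$. Hence $c=2$, $\dd_{Y_1}=\dd_{Y_2}=1$ and $w_{Y^c}=0$. So $Y^c$ is a chain of exceptional components joining $Y_1$ to $Y_2$, and these are separating lines.

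If $Y=X$, then $L$ is nef, so it has degree $1$ on one component $C$ and degree $0$ on the others. A section that vanishes at a point of a connected component $Z$ of $C^c$ vanishes on all of $Z$. Hence $H^0(L)\to H^0(L_C)$ is injective. By Lemma~\ref{irr} this forces $g_C=0$, so $L_C\cong\OO_{\pr{1}}(1)$ and the map is bijective. As $\OO_{\pr{1}}(1)$ separates points, no such $Z$ meets $C$ twice. So $C$ is a separating line.
\end{proof}

\subsection{Counterexamples}
The next two families extend \cite[Ex.~4.3.1 and 4.3.6]{C}. In both, $X$ consists of a component $C_0\cong\pr{1}$ with disjoint smooth curves $C_1,\ldots,C_m$ attached to it. Every proper subcurve, or its complement, is a disjoint union of curves $C_i$ with $i\geq 1$. So it suffices to check (\ref{BI}) on these curves.

\begin{example}
{\it With separating nodes, Clifford's inequality fails in every degree $d\geq 1$.} Take $m=d+2$ curves of genus $1$, each meeting $C_0$ once. Then $X$ is stable and $dw_{C_i}/w=d/(2d+2)<1/2$ for $i\geq1$. Let $L$ have degree $d$ on $C_0$ and be trivial on the other components. Then $L$ is balanced and $h^0(L)=d+1$.
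\end{example}

\begin{example}
{\it Theorem~\ref{low}(ii) is sharp for every $d\geq 3$.} Take $m=d-1$ curves of genus $d-2$, each meeting $C_0$ twice. Then $X$ has no separating nodes, and $w_{C_i}=2d-4$ for each of its $d$ components. So $X$ is stable and $dw_{C_i}/w=1$. Let $L$ have degree $2-d$ on $C_0$, and let $L_{C_i}=\OO_{C_i}(G_{C_i})$ for $i\geq 1$. Then $L$ is balanced of degree $d$. All its sections vanish on $C_0$, so $h^0(L)=d-1$ by (\ref{res}). For $d\geq 5$ this violates Clifford's inequality.
\end{example}

\end{document}
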